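# Universal weak-disorder scaling of the entanglement entropy in Anderson localized chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two scaling laws for the von Neumann entropy of a block of $\ell$ spins in the random-field XX chain at weak disorder. In the ground state, at every Fermi energy inside the band, the entropy is $\frac13\ln\min(\ell,\xi)+O(1)$, where $\xi$ is the localization length. Its deficit with respect to the clean chain converges to a universal function of $\ell/\xi$. In random excited eigenstates the mean entropy is asymptotic to $\xi\,\Phi(\ell/\xi)$, uniformly in $\ell$, where $\Phi$ does not depend on the disorder distribution. We bound the resulting area-law amplitude explicitly and determine it exactly in the limit of low filling.

## I. INTRODUCTION

### A. Generalities

Localization forces the eigenstates of a disordered free-fermion chain to obey an area law. This was proved for ground states in Refs. [1,2], and uniformly over all eigenstates in Ref. [3]. Pastur and Shamis have recently extended the ground-state result to very general potentials [4] and reviewed the subject [5]. These theorems concern a fixed disorder strength. They do not say how the area-law constant diverges as the disorder vanishes.

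That question has been studied numerically [6–8]. For random fields of width $W$, Laflorencie [8] found two data collapses, both controlled by a length $\xi\sim W^{-2}$. At zero temperature the difference between the clean and disordered entropies grows as $\frac13\ln(L/\xi)$ with the system size $L$. At infinite temperature their ratio grows as $L/\xi$.

Here we prove both laws for a block in an infinite chain. We also show that the scaling functions exist and are universal, and we obtain quantitative information on the high-energy amplitude.

### B. The random-field XX chain

*(i) Model—* Consider $\sum_n(S^x_nS^x_{n+1}+S^y_nS^y_{n+1}+\frac12V_nS^z_n)$. Up to a factor $\frac12$, its Jordan–Wigner fermions have the one-body Hamiltonian
$$(Hu)(n)=u(n+1)+u(n-1)+V_nu(n),\qquad V_n=\sigma v_n,\quad n\in\mathbb Z .$$
The $v_n$ are independent, with mean $0$ and variance $1$. Their common density $r$ has compact support and bounded variation. The box distribution $[-W,W]$ of Ref. [8] is included, with $\sigma^2=4W^2/3$.

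Almost surely $H$ has simple eigenvalues $E_\alpha$ and an orthonormal basis of real eigenfunctions $\phi_\alpha$ [9]. The perturbative decay length of $\phi^2$ at energy $2\cos k$, and its average over $k$, are
$$\xi_k=\frac{4\sin^2k}{\sigma^2},\qquad \xi=\frac2{\sigma^2}.$$
We take these formulas as definitions.

*(ii) Entropy—* A many-body eigenstate is specified by a set $X$ of occupied orbitals, with projection $\Pi_X$. Let $P$ project on the sites $1,\dots,\ell$. We allow $\ell=\infty$, which describes a single cut. The entropy is [10]
$$S_\ell(X)=\operatorname{Tr}h(P\Pi_XP),\qquad h(p)=-p\ln p-(1-p)\ln(1-p).$$
In the ground state $X=\{\alpha:E_\alpha<E_F\}$. We denote its entropy by $S_\ell$, and by $S^0_\ell$ in the clean chain, where $S_\ell^0=\frac13\ln\ell+O(1)$ [11].

A random excited state $\theta$ contains each orbital independently with probability $\nu\in(0,1)$. Infinite temperature at zero magnetization is $\nu=\frac12$. The symbol $\mathbb E$ averages over the disorder and over $\theta$.

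### C. Main results

**Theorem 1 (zero temperature).** Fix $E_F=2\cos k\in(-2,2)$ and put $N=\lfloor\sigma^{-2}\rfloor$.

(a) For all small $\sigma$ and all finite $\ell\ge1$,
$$\mathbb E\,\big|S_\ell-S^0_{\min(\ell,N)}\big|\le C\min\{1,(\ell\sigma^2)^{1/4}\}. \tag{1}$$

(b) If $\sigma\to0$ and $\ell/\xi_k\to x\in(0,\infty)$, then
$$S^0_\ell-\mathbb ES_\ell\ \longrightarrow\ \begin{cases}\Upsilon(x),&E_F\ne0,\\ \Upsilon_0(x),&E_F=0.\end{cases}$$
These functions depend on neither $r$ nor $E_F$. By (a), both are $O(x^{1/4})$ at small $x$ and $\frac13\ln x+O(1)$ at large $x$.

**Theorem 2 (high energy).** There is a concave nondecreasing function $\Phi_\nu$, independent of $r$, such that
$$\lim_{\sigma\to0}\ \sup_{1\le\ell<\infty}\left|\frac{\mathbb ES_\ell(\theta)}{\xi\,\Phi_\nu(\ell/\xi)}-1\right|=0. \tag{2}$$
It satisfies $\Phi_\nu(x)/x\to h(\nu)$ as $x\to0$, and $\Phi_\nu(x)\to2s(\nu)$ as $x\to\infty$. The amplitude per cut obeys $s(\nu)=s(1-\nu)$ and
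$$4\ln2\;\nu(1-\nu)\le s(\nu)\le\frac{\pi^2}3\nu-2\nu^2,\qquad \lim_{\nu\to0}\frac{s(\nu)}\nu=\frac{\pi^2}3. \tag{3}$$

For box disorder at $\nu=\frac12$, the saturated entropy is therefore asymptotic to $\mathcal A/W^2$, with $3\ln2\le \mathcal A\le(\pi^2-3)/2$.

### D. Organization

Section II establishes single-particle estimates whose constants remain bounded as $\sigma\to0$, and describes the continuum limit. Section III applies them to the entropy, first at zero temperature and then at high energy. Section IV contains concluding remarks.

Throughout, $\sigma$ is small. The constants $c,C>0$ may depend on $r$, $\nu$ and any energy declared fixed, but never on $\sigma$ or $\ell$. For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms.

## II. SINGLE-PARTICLE LOCALIZATION AT WEAK DISORDER

### A. Transfer matrices and Weyl solutions

The spectrum lies in $\Sigma=[-2-\sigma v_{\max},\,2+\sigma v_{\max}]$, where $v_{\max}=\sup|v_n|$. We measure the distance to the band edges by
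$$d(E)=\max(2-|E|,\sigma).$$

*(i) Transfer matrices—* Let $E=2\cos k$ and $e_n=(\cos kn,\sin kn)^T$, and let $\mathcal J$ be the rotation by $\pi/2$. Write a solution of $Hu=Eu$ as $u(n)=e_n\cdot Q_nq$, $u(n+1)=e_{n+1}\cdot Q_nq$. Then
$$Q_n=\Big(1-\frac{V_n}{\sin k}\,\mathcal Je_ne_n^T\Big)Q_{n-1},\qquad Q_0=1. \tag{4}$$
For $n\ge0$ this is a martingale, with $\mathbb E\|Q_n\|_2^2\le2(1+\sigma^2/\sin^2k)^n$. Hence the Lyapunov exponent obeys $\gamma(E)\le\sigma^2/(2\sin^2k)$.

If $d(E)=\sigma$, use instead $2\cos k=\pm(2-\sigma)$ and absorb $E-2\cos k$ into the potential. Each factor in (4) then has norm at most $1+C\sqrt\sigma$. In all cases,
$$\gamma(E)\le C\sigma^2d(E)^{-3/2},\qquad E\in\Sigma. \tag{5}$$

*(ii) Weyl solutions—* Let $u^\pm$ solve $Hu=zu$, decay at $\pm\infty$, and equal $1$ at the origin. Then
$$u^+(n)=(-1)^nm_1\cdots m_n,\qquad \frac1{m_n}=V_n-z-m_{n+1},$$
where $m_n$ is the boundary Green function of the half-line $[n,\infty)$. Put $m_+=m_1$, and let $m_-$ be its independent mirror image. The resolvent $G=(H-z)^{-1}$ satisfies
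$$G(n,n')=G_{00}\,u^+(n)u^-(n')\quad(n\ge0\ge n'),\qquad G_{00}^{-1}=V_0-z-m_+-m_- .$$

These objects also exist almost surely at a fixed real energy $E$, by the theorems of Furstenberg and Oseledets. In that case $\omega_n=1/m_n$ has a bounded density $\Psi_E$, and $\mathbb E\ln|\omega_n|=\gamma(E)$.

### B. Bounds that are uniform in the disorder

The elementary estimate $\|\Psi_E\|_{L^2}^2\le C/\sigma$ would cost a logarithm in the entropy. An exact identity removes this loss.

**Lemma 1.** For $E\in\Sigma$, $\ \|\Psi_E\|_{L^2}^2\le C\sqrt{\gamma(E)}/\sigma\le Cd(E)^{-3/4}$.

*Proof.* Let $\omega,\omega'$ be independent with density $\Psi_E$, and let $\chi$ be the characteristic function of $1/\omega$. The recursion gives $|\hat\Psi_E(t)|=|\hat r(\sigma t)\chi(t)|$. For real $a,b$,
$$\tfrac12\ln\frac{a^2+\epsilon^2}{b^2+\epsilon^2}=\int_0^\infty e^{-\epsilon t}(\cos bt-\cos at)\frac{dt}t .$$
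Take $a=\omega-\omega'$ and $b=1/\omega-1/\omega'$, so that $|a/b|=|\omega\omega'|$. All logarithms are integrable, because $\Psi_E$ is bounded and, by the recursion, $\mathbb P(|\omega|>u)=O(1/u)$ at fixed $\sigma$. Averaging and letting $\epsilon\downarrow0$ gives
$$2\gamma(E)=\int_0^\infty\big(1-|\hat r(\sigma t)|^2\big)|\chi(t)|^2\,\frac{dt}t . \tag{6}$$

Since $r$ is a density of bounded variation, $1-|\hat r(u)|^2\ge c\min(u^2,1)$ and $|u\hat r(u)|\le C$. Thus $u^2|\hat r(u)|^2\le C(1-|\hat r(u)|^2)$, and (6) yields
$$\int_0^\infty t\,|\hat\Psi_E(t)|^2dt\le C\gamma/\sigma^2.$$
By Plancherel's theorem, $\|\Psi_E\|^2_{L^2}\le t_0+C\gamma/(\sigma^2t_0)$ for any $t_0>0$. Optimize over $t_0$ and use (5). ∎

The next step is the Kunz–Souillard method [9], whose decay rate of order $\sigma^2$ is known [12]. Lemma 1 supplies the prefactor.

**Lemma 2.** For $g\in L^2(\mathbb R)$, $E\in\Sigma$ and $n\ge1$,
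$$\mathbb E\,|g(m_+)u^+(n)|\le Ce^{-c\sigma^2n}\|g\|_{L^2}\|\Psi_E\|_{L^2}. \tag{7}$$
For every interval $J\subset\Sigma$ and every $n\in\mathbb Z$,
$$\mathbb E\sum_{E_\alpha\in J}|\phi_\alpha(0)\phi_\alpha(n)|\le Ce^{-c\sigma^2|n|}\int_Jd(E)^{-3/4}dE. \tag{8}$$

*Proof.* Define the unitary operator $Ug(x)=g(1/x)/|x|$ and the contraction $Tg(x)=\mathbb Eg(V_0-E-x)$. Integrating out $V_1,\dots,V_{n-1}$ shows that the left side of (7) equals $\langle\Psi_E,(UT)^{n-1}U|g|\rangle$.

Let $F$ project on frequencies $|t|\le1/16$. A unit vector in its range has $L^2(-1,1)$ norm at most $(8\pi)^{-1/2}$. Splitting the integral $\langle g,Ug'\rangle$ at $|x|=1$ therefore gives $\|FUF\|\le\frac12$. Also, $T$ commutes with $F$ and
$$\|Tg\|^2\le\|g\|^2-c\sigma^2\|(1-F)g\|^2 .$$
For a unit vector $g$, either $\|(1-F)g\|\ge\frac1{10}$, or $\|FUTg\|\le\frac35$. In both cases $\|TUTg\|\le1-c\sigma^2$. This proves (7).

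Spectral averaging over $V_0$ [13] gives, for $n\geq1$,
$$\mathbb E\sum_{E_\alpha\in J}|\phi_\alpha(0)\phi_\alpha(n)|=\int_J\mathbb E\Big[\frac1\sigma\, r\Big(\frac{E+m_++m_-}\sigma\Big)|u^+(n)|\Big]dE .$$
Averaging the density factor over $m_-$ turns it into $\Psi_E(m_+)$. Thus (7) and Lemma 1 prove (8) for $n\ge1$. Reflection gives $n\le-1$. The case $n=0$ follows from the eigenvalue equation, which gives $|\phi(0)|\le C|\phi(1)|+|\phi(2)|$. ∎

We also need control at $z=E+i\eta$, where $|E|<2$ and $0<\eta\le1$. Let $m_*$ be the clean value of $m_n$, so that $1/m_*=-z-m_*$. With $\beta=\operatorname{Im}m_*$, one has
$$c\sqrt{2-|E|}\le\beta\le1,\qquad |m_*|^2=\frac{\beta}{\beta+\eta}.$$
Following Froese, Hasler and Spitzer [14], we use the hyperbolic quantity $D(m)=|m-m_*|^2/\operatorname{Im}m$.

**Lemma 3.** If $\eta\ge8\sigma^2/\beta$, then $\mathbb ED(m_+)\le4\sigma^2/\eta$ and $\mathbb E[1/\operatorname{Im}m_+]\le4/\beta$.

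*Proof.* The recursion gives
$$D(m_1)=|m_*|^2\,\frac{|m_2-m_*-V_1|^2}{\eta+\operatorname{Im}m_2}.$$
Distinguishing whether $\operatorname{Im}m\ge\beta/2$ shows that $1/\operatorname{Im}m\le2/\beta+4D(m)/\beta^2$. The mean of $D$ is finite because $\eta>0$. Stationarity now gives
$$\frac\eta\beta\,\mathbb ED\le\sigma^2\Big(\frac2\beta+\frac{4\,\mathbb ED}{\beta^2}\Big),$$
and both claims follow. ∎

For $a\le a'$, let
$$\Delta_\alpha(a,a')=\|1_{n\le a}\phi_\alpha\|\,\|1_{n\ge a'}\phi_\alpha\|.$$
This measures how much the orbital straddles the interval $[a,a']$.

**Proposition 4.** For every interval $J\subset\Sigma$ of length at least $\sigma^2$,
$$\mathbb E\sum_{E_\alpha\in J}\Delta_\alpha(a,a')\le\frac C{\sigma^2}\,e^{-c\sigma^2(a'-a)}\int_Jd(E)^{-7/8}dE. \tag{9}$$
Moreover,
$$\mathbb E\sum_\alpha|\phi_\alpha(0)|^{13/6}\le C\sigma^{1/6}. \tag{10}$$

*Proof.* By subdivision we may assume $\sigma^2\le|J|\le2\sigma^2$. On $J$, the function $d$ is comparable to its value $\delta$ at the midpoint. Put $\mu(J)=\sum_{E_\alpha\in J}\phi_\alpha(0)^2$. We first show that
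$$\mathbb E\mu(J)^2\le C\sigma^4\delta^{-3}. \tag{11}$$
If $\delta=\sigma$, this follows from $\mu(J)\le1$ and (8). Otherwise apply Lemma 3 at the midpoint, with $\eta=C_0\sigma^2\delta^{-1/2}$ and $C_0$ large, to the inequality
$$\mu(J)\le2\eta\operatorname{Im}G_{00}\le\eta\,(\operatorname{Im}m_+\operatorname{Im}m_-)^{-1/2}.$$

For a function $O$ of an orbital, write $\langle O\rangle=|J|^{-1}\mathbb E\sum_{E_\alpha\in J}\phi_\alpha(0)^2O(\phi_\alpha)$. Define
$$O_1=\sigma^2\sum_ne^{c\sigma^2|n|}\Big|\frac{\phi(n)}{\phi(0)}\Big|,\qquad O_2=\frac{\phi(0)^2}{\sigma^2},\qquad O_3=\frac1{\sigma^2}\sum_n\phi(n)^4 .$$
For small $c$, (8) gives $\langle1\rangle,\langle O_1\rangle\le C\delta^{-3/4}$. Translation invariance and (11) give $\langle O_3\rangle=\langle O_2\rangle\le C\delta^{-3}$.

The tail weight $\mathcal T(R)=\sum_{|n|\ge R}\phi(n)^2$ satisfies
$$\mathcal T(R)\le\Big(\sum_{|n|\ge R}|\phi(n)|\Big)^{2/3}\Big(\sum_n\phi(n)^4\Big)^{1/3}\le O_1^{2/3}(O_2O_3)^{1/3}e^{-2c\sigma^2R/3}.$$
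Since $\mathcal T\le1$, Hölder's inequality gives
$$\langle\mathcal T(R)^{1/2}\rangle\le\langle\mathcal T(R)^{1/12}\rangle\le C\delta^{-7/8}e^{-c'\sigma^2R}.$$

Now insert $1=\sum_n\phi_\alpha(n)^2$ on the left of (9). In the $n$th term, bound $\Delta_\alpha(a,a')$ by the square root of the tail weight centered at $n$, with $R=\max(n-a,a'-n)$. Summing over $n$ proves (9).

Finally, Hölder's inequality gives $\langle O_2^{1/12}\rangle\le C\delta^{-15/16}$. Summing over a partition of $\Sigma$ proves (10). ∎

### C. The continuum limit

The diffusion limit of (4) is due to Kritchevski, Valkó and Virág [15], and the Brownian shape of the eigenfunctions to Rifkind and Virág [16]. Dumaz and Labbé [17] have constructed the limiting stochastic Dirac operator on the line and determined its spectrum and eigenfunctions. They also announce convergence results for random Schrödinger operators. We claim no novelty for this operator, and derive the properties we need.

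*(i) Convergence—* Fix $E=2\cos k$ and put $x=\sigma^2n$. The martingale (4) converges in law, locally uniformly, to the solution of
$$dQ=-\frac1{2\sin k}\,\mathcal J\,d\mathcal N\,Q,\qquad \mathcal N=\mathcal B_0\,\mathbb 1+\frac1{\sqrt2}\begin{pmatrix}\mathcal B_1&\mathcal B_2\\ \mathcal B_2&-\mathcal B_1\end{pmatrix}. \tag{12}$$
The $\mathcal B_i$ are independent two-sided Brownian motions. They arise from the sums $\sigma\sum v_n(1,\sqrt2\cos2kn,\sqrt2\sin2kn)$. At $k=\pi/2$ one has instead $\mathcal N=\operatorname{diag}(\mathcal B_0+\mathcal B_1,\mathcal B_0-\mathcal B_1)$, reflecting the band-center anomaly [18]. Neither limit depends on $r$. By Skorokhod's theorem we may take the convergence to be almost sure.

Write a solution at energy $E+2\sigma^2\kappa\sin k$ as $u(n)=e_n\cdot Q_ny(\sigma^2n)$. Variation of constants gives exactly the canonical system
$$y'=\kappa\,\mathcal J\mathcal H^\sigma y,\qquad \mathcal H^\sigma=2Q_n^Te_ne_n^TQ_n\ \text{ on }\ \sigma^2(n-1,n],$$
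and $\int y^*\mathcal H^\sigma y\,dx=2\sigma^2\sum|u(n)|^2$.

Since $2e_ne_n^T$ averages to the identity, the primitive of $\mathcal H^\sigma$ converges locally uniformly to that of $\mathcal H=Q^TQ$. As $\operatorname{tr}\mathcal H\ge2$, the limiting system is in the limit-point case at both ends. The standard continuity theorem for canonical systems [19] then gives three facts.

1. Solutions with given $y(0)$ converge locally uniformly in $(x,\kappa)$.
2. Both Weyl functions converge for $\operatorname{Im}\kappa>0$.
3. The trace spectral measure $\sum_\alpha|y_\alpha(0)|^2\delta_{\kappa_\alpha}$ converges vaguely. Here $\int y_\alpha^T\mathcal H^\sigma y_\alpha=1$.

In terms of $\psi=Qy$, the limit is a Dirac operator $\mathcal D_k$ on $L^2(\mathbb R;\mathbb C^2)$. Its eigenvalues are simple.

*(ii) Weights across a cut—* Let $p_\alpha=\int_0^\infty|\psi_\alpha|^2$ for the normalized eigenfunctions of $\mathcal D_k$.

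**Lemma 5.** Let $k\ne\pi/2$. A given $\kappa$ is almost surely not an eigenvalue. For every interval $I$ and every $g\ge0$,
$$\mathbb E\sum_{\kappa_\alpha\in I}g(p_\alpha)=\frac{4\sin^2k}\pi\,|I|\int_0^1\frac{g(p)\,dp}{p(1-p)}. \tag{13}$$

*Proof.* Fix a real $\kappa$ and put $\gamma_k=1/(8\sin^2k)$. Start a solution from data independent of the noise it is about to meet. Itô's formula shows that $\ln|\psi|$ is a Brownian motion with drift and variance $\gamma_k$ per unit length, in either direction of propagation.

Decaying solutions $\psi^\pm$ thus exist by Oseledets' theorem. The direction of $\psi^+(x)$ depends only on the noise to the right of $x$, so it is an admissible starting point for propagation to the left. With $|\psi^\pm(0)|=1$ we obtain
$$|\psi^\pm(\pm x)|^2=\exp\big(2\sqrt{\gamma_k}\,\mathcal B^\pm_x-2\gamma_kx\big),\qquad x\ge0,$$
for independent Brownian motions $\mathcal B^\pm$. By Dufresne's identity [20], familiar from the theory of Wigner time delays [21], the integrals of these functions are $\tau_\pm=4\sin^2k/\mathcal E_\pm$. Here $\mathcal E_\pm$ are independent unit exponential variables.

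Rotate $\mathcal H$ on $x>0$ by an angle $\vartheta$. This only rotates $(\mathcal B_1,\mathcal B_2)$, so the law is unchanged. The Herglotz function of the trace spectral measure becomes $-\cot(\varphi(\kappa)+\vartheta)$, where $\varphi$ is the complex angle between the two Weyl solutions. Its average over $\vartheta\in[0,\pi)$ equals $i$. Hence the averaged measure is $d\kappa/\pi$, which proves the first claim.

For almost every real $\kappa$, exactly one $\vartheta$ matches $\psi^+$ to $\psi^-$. The resulting eigenfunction has spectral weight $1/(\tau_++\tau_-)$. As in Ref. [13], it follows that
$$\mathbb E\sum_{\kappa_\alpha\in I}g(p_\alpha)=\frac{|I|}\pi\,\mathbb E\Big[(\tau_++\tau_-)\,g\Big(\frac{\tau_+}{\tau_++\tau_-}\Big)\Big].$$
The argument $p$ of $g$ is uniform on $[0,1]$ and independent of $\mathcal E=\mathcal E_++\mathcal E_-$. Finally, $\tau_++\tau_-=4\sin^2k/[\mathcal E\,p(1-p)]$ and $\mathbb E[1/\mathcal E]=1$. ∎

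## III. ENTANGLEMENT ENTROPY OF MANY-BODY EIGENSTATES

### A. Free-fermion inequalities

Let $B=P\Pi_X(1-P)$. Since $BB^T=P\Pi_XP-(P\Pi_XP)^2$, the entropy is a function of the singular values $s_j$ of $B$:
$$S_\ell(X)=\mathcal S(B)=\sum_jf(s_j),\qquad f(s)=h\Big(\frac{1-\sqrt{1-4s^2}}2\Big).$$
The function $f$ is $C^1$ on $[0,\frac12]$, with $f(0)=f'(0)=0$ and $f'(\frac12)=2$. Extend it affinely to $s>\frac12$. Mirsky's inequality $\sum_j|s_j(B)-s_j(B')|\le\|B-B'\|_1$ [22] gives
$$|\mathcal S(B)-\mathcal S(B')|\le\|f'\|_\infty\|B-B'\|_1. \tag{14}$$

Put $p_\alpha=\|P\phi_\alpha\|^2$, $\Delta_\alpha=\sqrt{p_\alpha(1-p_\alpha)}$ and $Z=\sum_\alpha\Delta_\alpha$. Each orbital contributes to $B$ a rank-one term of norm $\Delta_\alpha$. Therefore
$$|S_\ell(X)-S_\ell(X')|\le C\sum_{\alpha\in X\triangle X'}\Delta_\alpha. \tag{15}$$
We have $\Delta_\alpha\le\Delta_\alpha(0,1)+\Delta_\alpha(\ell,\ell+1)$, where the second term is absent if $\ell=\infty$. Proposition 4 thus gives $\mathbb EZ\le C\sigma^{-2}$.

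In particular, $\mathbb E\sup_XS_\ell(X)\le C\sigma^{-2}$. Theorem 2 shows that this is the optimal order in the uniform area law of Ref. [3].

### B. Zero temperature

Fix $E=E_F$, which almost surely is not an eigenvalue. Then
$$B=-\frac1\pi\int_0^\infty\operatorname{Re}\Gamma(\eta)\,d\eta,\qquad \Gamma(\eta)=PG(E+i\eta)(1-P), \tag{16}$$
with the real part taken entrywise.

Let $Y(\eta)=1_{n\ge1}G(E+i\eta)1_{n\le0}$. This operator has rank one and norm at most $1/\eta$. The operator $\Gamma$ is the sum of a restriction of $Y$ and a restriction of a translate of $Y^T$. A superscript $0$ denotes the clean chain.

*(i) Far from the real axis—* We claim that, for $C_1$ large and $C_1\sigma^2\le\eta_1\le1$,
$$\int_{\eta_1}^\infty\mathbb E\|Y-Y^0\|_1\,d\eta\le\frac{C\sigma}{\sqrt{\eta_1}}. \tag{17}$$
For $\eta\ge1$ the resolvent identity bounds the integrand by $C\sigma/\eta^2$.

For $\eta_1\le\eta\le1$, put $\zeta=-m_*$ and $b_n=1/(1-m_*m_{n+1})$. The inequality $|1-m_*m|\ge|m_*|(\beta+\operatorname{Im}m)$ shows that
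$$|b_n|\le C,\qquad |b_n-b^0|^2\le CD(m_{n+1}).$$
The amplitude $a_n=u^+(n)-\zeta u^+(n+1)=u^+(n)/b_n$ obeys $a_{n-1}=\zeta^{-1}(1-\zeta V_nb_n)a_n$. Hence
$$\tilde u^+(n):=b_0u^+(n)=\zeta^nb_nL_n,\qquad L_n=\prod_{j=1}^n(1-\zeta V_jb_j)^{-1}.$$

The variable $b_j$ depends only on sites beyond $j$. Conditionally on these sites, the $j$th factor and its squared modulus both have mean $1+O(\sigma^2)$. Integrating out $V_1,V_2,\dots$ in turn gives
$$\mathbb E|L_n-1|^2\le C\sigma^2n\,e^{C\sigma^2n}.$$
Since $|\zeta|^2\le1/(1+\eta)$, Lemma 3 now shows that
$$\rho^2:=\sigma^2+\sum_\pm\Big(D(m_\pm)+\eta\,\|\tilde u^\pm-\tilde u^{\pm,0}\|^2\Big)$$
has mean at most $C\sigma^2/\eta$. The norms here are taken on the respective half-lines.

When $\rho$ is below a small constant, $m_\pm$, $b_0$ and $G_{00}$ are within $C\rho$ of their clean values. Then $\|Y-Y^0\|_1\le C\rho/\eta$. For larger $\rho$ the same bound follows from $\|Y-Y^0\|_1\le2/\eta$. Integration proves (17).

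*(ii) Close to the real axis—* We need two estimates:
$$\mathbb E\|\Gamma(\eta)\|_1+\|\Gamma^0(\eta)\|_1\le C\sqrt{\ell/\eta}, \tag{18}$$
$$\int_0^{C_1\sigma^2}\mathbb E\|Y\|_1\,d\eta\le C. \tag{19}$$
For (18), note that $\Gamma$ has rank at most two and $\mathbb E\|PG\|_2^2=\ell\,\mathbb E\operatorname{Im}G_{00}/\eta$. The last expectation is bounded, by (8) with $n=0$. The same argument applies to the clean chain.

For (19), let $\tau_\pm=\sum_{n\ge1}u^\pm(\pm n)^2$ at the real energy $E$, and let $\tau=1+\tau_++\tau_-$. The spectral representations of $m_\pm$ give
$$\|Y(\eta)\|_1\le\tau|G_{00}(E+i\eta)|,\qquad |G_{00}(E+i\eta)^{-1}-G_{00}(E)^{-1}|\le\eta\tau .$$
Consequently $\|Y\|_1\le\min\{1/\eta,\,2\tau|G_{00}(E)|\}$. The left side of (19) is thus at most $1+\mathbb E\ln_+(2C_1\sigma^2\tau|G_{00}(E)|)$.

By Lemma 1, a variable with density $\Psi_E$ falls in an interval of length $\epsilon$ with probability at most $C\sqrt\epsilon$. This bounds $\mathbb E\ln_+|G_{00}(E)|$ and $\mathbb E\ln(1+m_+^2)$.

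It remains to bound $\mathbb E\ln_+(\sigma^2\tau_+)$. Let $\mathcal M_j$ be the largest norm of a transfer matrix from $jN$ to a site of $[jN,(j+1)N]$. By (4) and Doob's inequality, $\mathbb E\mathcal M_j\le C$. With $g=(1+m_+^2)^{-1/2}$,
$$(g^2\sigma^2\tau_+)^{1/4}\le C\sum_{j\ge0}\Big[\mathcal M_j\,g\,\big(|u^+(jN)|+|u^+(jN+1)|\big)\Big]^{1/2}.$$
Cauchy–Schwarz and (7) bound the mean of the $j$th term by $Ce^{-cj}$. This proves (19).

*(iii) Proof of Theorem 1(a)—* For $\ell\le N$, split (16) at $\eta_1=C_1\sigma/\sqrt\ell$. Equations (17) and (18) give $\mathbb E\|B-B^0\|_1\le C(\ell\sigma^2)^{1/4}$. Now apply (14).

For $\ell\ge N$, let $\tilde B_\ell$ be the clean integral (16) restricted to $\eta>C_1\sigma^2$. By (17) and (19), $\mathbb E\|B-\tilde B_\ell\|_1\le C$.

Divide the block into two halves, and retain only the matrix elements joining each half to the adjacent exterior. The result is a direct sum of two truncated copies of $\tilde B_\infty$. Both the discarded terms and the truncation errors have trace norm at most
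$$C\int_{C_1\sigma^2}^1e^{-c\eta\ell}\,\frac{d\eta}\eta+C\int_1^\infty\frac{d\eta}{\eta^2}\le C .$$
Thus $\mathcal S(\tilde B_\ell)=2\mathcal S(\tilde B_\infty)+O(1)=\mathcal S(\tilde B_N)+O(1)$. By (18), the last expression is $S_N^0+O(1)$. This proves (1). ∎

*(iv) Proof of Theorem 1(b)—* Let $\ell\sigma^2\to t\in(0,\infty)$. Let $\delta B$ be the part of $B-B^0$ coming from $\sigma^2/M\le\eta\le M\sigma^2$. By (17) and (18),
$$\mathbb E\|B-B^0-\delta B\|_1\le C_tM^{-1/2},\qquad \|\delta B\|_1\le C\ln M .$$
It therefore suffices to prove that the bounded variable $\mathcal S(B^0+\delta B)-\mathcal S(B^0)$ converges at fixed $M$.

On any bounded interval, $f$ can be approximated in $C^1$ by even polynomials vanishing at $0$. Inequality (14) also applies to the approximation error, so we may replace $f$ by such a polynomial. The difference is then a finite sum of traces of products of $B^0$, $\delta B$ and their transposes. Each product contains $\delta B$ or $\delta B^T$ at least once.

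Insert (16) into each factor $\delta B$. Every trace becomes an integral over a compact range of the variables $\eta/\sigma^2$. Its integrand is bounded, and is a product of matrix elements between Weyl solutions. The operators in these matrix elements are products of $P$ and the clean Fermi projection.

To see that they converge, say that lattice vectors converge to $\psi\in L^2(\mathbb R;\mathbb C^2)$ if their distance to the vector
$$n\mapsto\frac{\sqrt2}\sigma\int_{\sigma^2(n-1)}^{\sigma^2n}e_n\cdot\psi(x)\,dx$$
tends to zero. Scalar products pass to this limit, and $P$ becomes $1_{(0,t]}$. The clean Fermi projection becomes the negative spectral projection of the free Dirac operator, as one checks on functions with compactly supported Fourier transform.

Normalize the Weyl solutions by $|y(0)|=1$ and multiply them by $\sigma$. They converge locally by Sec. II C. Their half-line norms converge too, being determined by the imaginary parts of the Weyl functions. Hence they converge in the above sense. Their Wronskian converges to a nonzero limit, so all the integrands converge.

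The limit depends only on $t$ and on the law of (12). Rescaling lengths by $4\sin^2k$ removes $k$ from (12), apart from the different noise at $k=\pi/2$. It multiplies the cutoffs in $\eta$ by a constant, which has no effect as $M\to\infty$. The limit is therefore a function of $\lim\ell/\xi_k$. ∎

### C. High energy

Now orbitals from the whole band contribute. We first show that the entropy is nearly additive over narrow energy windows, and then take the continuum limit in each window.

*(i) Additivity in energy—* Let $K_{\alpha\beta}=\langle\phi_\alpha,P\phi_\beta\rangle$, and let $K_X$ be its restriction to $X$. Then $S_\ell(X)=\operatorname{Tr}h(K_X)$. This is the entropy of the modes $X$ in the state with the block filled and its exterior empty, a form of position–momentum duality [23].

Strong subadditivity [24] therefore gives
$$S_\ell(X\cup X')+S_\ell(X\cap X')\le S_\ell(X)+S_\ell(X').$$
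For finite sets, apply a Jordan–Wigner transformation in the order $X\setminus X'$, $X\cap X'$, $X'\setminus X$. Infinite sets follow from (15). We also have $S_\ell(X^c)=S_\ell(X)$.

**Lemma 6.** Let $w>0$ and $I_E=\{\alpha:E\le E_\alpha<E+w\}$. For every $X$,
$$0\le\frac1w\int S_\ell(X\cap I_E)\,dE-S_\ell(X)\le CZ^{3/4}w^{-1/4}. \tag{20}$$

*Proof.* Partition the spectrum into consecutive windows $I_j$ of width $w$, and put $X_j=X\cap I_j$. Dropping the index $\ell$, strong subadditivity gives
$$S(X_j)\ \ge\ S(X_{\le j})-S(X_{<j})\ \ge\ S(X_j\cup I_j^c)-S(I_j^c).$$
The right side equals $S(I_j\setminus X_j)-S(I_j)$. Moreover, $S(X_j)=S(X_j^c)\le S(I_j\setminus X_j)+S(I_j)$. Summing over $j$, we find
$$0\le\sum_jS(X_j)-S(X)\le2\sum_jS(I_j).$$
Average this over the offset of the partition. It remains to bound $w^{-1}\int S(I_E)\,dE$.

Since $K^2=K$,
$$\mathcal V:=\frac1w\int\operatorname{Tr}K_{I_E}(1-K_{I_E})\,dE=\sum_{\alpha\ne\beta}K_{\alpha\beta}^2\min\Big(1,\frac{|E_\alpha-E_\beta|}w\Big).$$
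A difference of two projections has norm at most one, so for $t\ge0$
$$\sum_{\alpha,\beta}K_{\alpha\beta}^2\,|e^{it(E_\alpha-E_\beta)}-1|^2=\|e^{itH}Pe^{-itH}-P\|_2^2\le t\,\|[H,P]\|_1\le4t .$$
Averaging over $0\le t\le1/w$ gives $\sum K_{\alpha\beta}^2\min(1,|E_\alpha-E_\beta|^2/w^2)\le C/w$. Also $\sum_{\alpha\ne\beta}K_{\alpha\beta}^2=\sum\Delta_\alpha^2\le Z$. By Cauchy–Schwarz, $\mathcal V\le C\sqrt{Z/w}$.

Jensen's inequality gives, for concave $g$,
$$\operatorname{Tr}g(K_X)\le\sum_{\alpha\in X}g(p_\alpha). \tag{21}$$
Use $h(p)\le C[p(1-p)]^{3/4}$, then Cauchy–Schwarz, then (21) with $g=\sqrt{p(1-p)}$. This bounds $w^{-1}\int S(I_E)\,dE$ by $C\sqrt{\mathcal VZ}$, which proves (20). ∎

*(ii) A single window—* Take $w=M\sigma^2$ with $M\ge1$ fixed, and fix $E=2\cos k\neq0$. The window corresponds to $\kappa\in I=[0,M/(2\sin k))$.

For the operator $\mathcal D_k$, put $K_{\alpha\beta}=\int_0^t\psi_\alpha\cdot\psi_\beta\,dx$. Select each eigenvalue in $I$ independently with probability $\nu$, and define
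$$U_M(k,t)=\mathbb E\operatorname{Tr}h(K_{\theta\cap I}),\qquad 0<t\le\infty .$$

**Lemma 7.** Suppose that $\sigma\to0$ and either $\ell\sigma^2\to t\in(0,\infty)$ or $\ell=t=\infty$. Then $\mathbb ES_\ell(\theta\cap I_E)\to U_M(k,t)$. If $g$ is continuous and $|g(p)|\le C\sqrt{p(1-p)}$, then $\mathbb E\sum_{\alpha\in I_E}g(p_\alpha)$ also converges to its value for $\mathcal D_k$.

*Proof.* Measure positions in units of $\sigma^{-2}$. Let $\alpha$ range over a compact window $I'$ containing the closure of $I$ in its interior. For integers $R\ge1$, put
$$\epsilon(R)=\sum_\alpha\big[\Delta_\alpha(0,R)+\Delta_\alpha(-R,0)+\Delta_\alpha(R,2R)+\Delta_\alpha(-2R,-R)\big].$$
By (9), $\mathbb E\epsilon(R)\le Ce^{-cR}$, so $\sum_Re^{cR/2}\epsilon(R)$ is tight. Along a subsequence we include this variable in the Skorokhod coupling. Then, almost surely, $\epsilon(R)\to0$ as $R\to\infty$, uniformly along the sequence. Fix such a realization.

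*Only finitely many orbitals matter.* Let $n_\alpha(R)$ be the norm of $\phi_\alpha$ on $[-R,R]$, and let $w_\alpha=|y_\alpha(0)|^2$. Solutions converge and $\mathcal H$ is positive definite. Hence, at fixed $R$ and for small $\sigma$, $n_\alpha(R)^2$ is comparable to $w_\alpha$ uniformly in $\alpha$. The sum $\sum w_\alpha$ is bounded, by convergence of the spectral measures.

Order the orbitals by decreasing $w_\alpha$. There is then a number $N_R$, independent of $\sigma$, such that $n_\alpha(2R)^2<\frac12$ for $\alpha>N_R$. Such an orbital has norm at least $\frac12$ on one of the two half-lines beyond $\pm2R$. Therefore
$$\sum_{\alpha>N_R}n_\alpha(R)\le2\epsilon(R).$$
If $t<R$, then $\Delta_\alpha\le n_\alpha(R)$. If $t=\infty$, then
$$\Delta_\alpha\le\Delta_\alpha(-R,0)+\Delta_\alpha(0,R)+n_\alpha(R)^2. \tag{22}$$
Thus both $\sum\Delta_\alpha$ and $\sum w_\alpha$ have uniformly small tails.

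*The remaining orbitals converge.* Pass to a further subsequence along which every pair $(\kappa_\alpha,y_\alpha(0))$ converges. If $y_\alpha(0)\to0$, the preceding bounds give $\Delta_\alpha\to0$. Otherwise $n_\alpha(1)$ is bounded below, and the norm of $\phi_\alpha$ outside $[-2R,2R]$ is at most $\epsilon(R)/n_\alpha(1)$. These orbitals converge, together with all their overlaps, to orthonormal eigenfunctions of $\mathcal D_k$.

No eigenvalue of $\mathcal D_k$ in the interior of $I'$ is missed. Indeed, it is an atom of the vague limit of $\sum w_\alpha\delta_{\kappa_\alpha}$, and this sum has uniformly small tails. The endpoints of $I$ are not eigenvalues, by Lemma 5.

By (15), the entropy averaged over $\theta$ therefore converges to that of $\mathcal D_k$. The sum $\sum g(p_\alpha)$ converges in the same way. Neither limit depends on the further subsequence.

*Expectations converge.* Both quantities are bounded by $C\sum\Delta_\alpha$. For a single cut, (22) gives $\sum\Delta_\alpha\le\epsilon(R)+\sum n_\alpha(R)^2$. The first term has mean at most $Ce^{-cR}$. The second has a bounded second moment at fixed $R$, by (11). This proves uniform integrability. For a block, add the bounds for its two cuts. ∎

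*(iii) The scaling function—* Take $X=\theta$ and $w=M\sigma^2$ in (20). Since $\mathbb EZ\le C\sigma^{-2}$,
$$0\le\frac1M\int\mathbb ES_\ell(\theta\cap I_E)\,dE-\sigma^2\,\mathbb ES_\ell(\theta)\le CM^{-1/4}. \tag{23}$$
By (9) and (15), the integrand is at most $CMd(E)^{-7/8}$ for small $\sigma$. Energies outside $(-2,2)$ thus contribute $O(\sigma^{1/8})$. Inside the band we use Lemma 7 and dominated convergence.

The upper and lower limits of $\sigma^2\mathbb ES_\ell(\theta)$ consequently differ by at most $CM^{-1/4}$, for every $M$. So they coincide. When $\ell/\xi\to x\in(0,\infty)$, we obtain
$$\frac{\mathbb ES_\ell(\theta)}\xi\ \longrightarrow\ \Phi_\nu(x):=\lim_{M\to\infty}\frac1M\int_0^\pi U_M(k,2x)\sin k\,dk. \tag{24}$$
This expression does not involve $r$. The same formula with $t=\infty$ defines $s(\nu)=\lim\mathbb ES_\infty(\theta)/\xi$.

Strong subadditivity in position and translation invariance make $\mathbb ES_\ell(\theta)$ concave in $\ell$. Being nonnegative, it is also nondecreasing. The function $\Phi_\nu$ inherits both properties.

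For short blocks, use independence of the occupations, the inequality $p_\alpha^2\le p_\alpha^{13/12}$, and (10). They give
$$\frac1\ell\,\mathbb E\|P(\Pi_\theta-\nu)P\|_2^2=\frac{\nu(1-\nu)}\ell\,\mathbb E\sum_\alpha p_\alpha^2\le C(\ell\sigma^2)^{1/12}.$$
Expand $h$ around $\nu$. The linear term has mean zero and the remainder is at most $C(p-\nu)^2$. Hence
$$\big|\ell^{-1}\mathbb ES_\ell(\theta)-h(\nu)\big|\le C(\ell\sigma^2)^{1/12}. \tag{25}$$

For long blocks, divide the block into halves as in Sec. III B (iii), and put $n=\lfloor\ell/2\rfloor$. The trace-norm errors are at most $2\sum_\alpha[\Delta_\alpha(0,n+1)+\Delta_\alpha(n,\ell+1)]$. By (9) and (14),
$$\big|\mathbb ES_\ell(\theta)-2\,\mathbb ES_\infty(\theta)\big|\le C\sigma^{-2}e^{-c\sigma^2\ell}. \tag{26}$$

Equations (25) and (26) give the two limits of $\Phi_\nu$ stated in Theorem 2. In particular, $\Phi_\nu>0$. Any sequence $(\sigma,\ell)$ with $\sigma\to0$ has a subsequence along which $\ell/\xi$ tends to zero, to a positive number, or to infinity. These cases are covered by (25), (24) and (26) respectively. This proves (2).

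*(iv) The area-law amplitude—* Let $\ell=\infty$. Integrate (13) over the band, using Lemma 7 and the same domination as above. For $g$ as in that lemma,
$$\frac1\xi\,\mathbb E\sum_\alpha g(p_\alpha)\ \longrightarrow\ \int_0^1\frac{g(p)\,dp}{p(1-p)}. \tag{27}$$
Since $B=P(\Pi_\theta-\nu)(1-P)$, the particle-number variance across the cut is asymptotically explicit:
$$\frac1\xi\,\mathbb E\operatorname{Tr}K_\theta(1-K_\theta)=\frac{\nu(1-\nu)}\xi\,\mathbb E\sum_\alpha p_\alpha(1-p_\alpha)\ \longrightarrow\ \nu(1-\nu). \tag{28}$$

The inequality $h(p)\ge4\ln2\;p(1-p)$ now gives the lower bound in (3).

For the upper bound, note that $h(p)-2p(1-p)$ is concave and that $\int_0^1h(p)\,dp/[p(1-p)]=\pi^2/3$. Equations (21), (27) and (28) give
$$s(\nu)\le\nu\Big(\frac{\pi^2}3-2\Big)+2\nu(1-\nu)=\frac{\pi^2}3\nu-2\nu^2 .$$

For low filling, let $g_\epsilon(p)=h(\epsilon+(1-2\epsilon)p)-h(\epsilon)$, with $0<\epsilon<\frac12$. Comparing second derivatives shows that $0\le g_\epsilon\le h$ and that $g_\epsilon-p(1-p)/\epsilon$ is convex. The reverse of (21) applies to this convex function, and gives
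$$s(\nu)\ge\nu\int_0^1\frac{g_\epsilon(p)\,dp}{p(1-p)}-\frac{\nu^2}\epsilon .$$
Divide by $\nu$, let $\nu\to0$, and then let $\epsilon\to0$. Together with the upper bound, this yields $s(\nu)/\nu\to\pi^2/3$.

The symmetry $s(\nu)=s(1-\nu)$ follows from $S_\ell(X)=S_\ell(X^c)$. This completes the proof of Theorem 2. ∎

## IV. CONCLUDING REMARKS

The two weak-disorder laws observed in Ref. [8] hold for blocks of the infinite chain, with scaling functions that do not depend on the field distribution. They involve different lengths, both of order $W^{-2}$. The ground-state crossover is set by the localization length at the Fermi level. The high-energy plateau collects contributions from the whole band and is proportional to the band average of that length.

Three questions remain open. First, we have not treated the half-ring geometry used in the simulations of Ref. [8]. Its crossover functions should differ from ours, since the block is then a finite fraction of the system. Second, we have no closed form for $\Upsilon$, $\Upsilon_0$ or $\Phi_\nu$, and at half filling we only know that $\ln2\le s(\frac12)\le\pi^2/6-\frac12$. Third, our localization bounds require a density for the fields, so they do not cover binary disorder.
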